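\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ddb}{\sqrt{-1}\partial\bar\partial}
\newcommand{\bb}{\mathbf{b}}

\title{A Fixed Point Method to Deform Cone Angle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schauder's fixed point theorem is used to give a short proof that the
existence of a weak conical K\"ahler-Einstein metric on a Fano manifold is
an open condition on the cone angles. The equation is truncated outside a
$C^0$ ball around the given potential. The truncated equation is solvable
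by Ko\l odziej's estimate, and Berndtsson's uniqueness theorem shows that
the truncation has no effect for nearby angles. No energy functional,
linearized operator or continuity path is needed. The proof covers a smooth
anti-canonical divisor and, in the absence of tangential holomorphic vector
fields, a simple normal crossing pluri-anticanonical divisor.
\end{abstract}

\maketitle

\section{Introduction}

Donaldson's Openness Theorem \cite{Don} says that the cone angle of a
conical K\"ahler-Einstein metric along a smooth anti-canonical divisor $D$
can be perturbed. His proof rests on a Schauder theory for cone metrics.
Yao \cite{Yao} proved openness for \emph{weak} conical K\"ahler-Einstein
metrics, that is, for the solutions of
\[
\Ric\omega=\beta\omega+2\pi(1-\beta)[D]
\]
which have bounded potential and are smooth off $D$
(Definition~\ref{def}). This paper gives a simpler proof of his theorem.

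\begin{thm}\label{thm1}
Let $D$ be a smooth anti-canonical divisor on a Fano manifold $X$. The set
of $\beta\in(0,1)$ for which $X$ carries a weak conical K\"ahler-Einstein
metric of angle $2\pi\beta$ along $D$ is open.
\end{thm}

The method is as follows. A K\"ahler-Einstein potential is a fixed point of
the map which sends $\varphi$ to the solution of the Calabi-Yau equation
with volume form proportional to
$e^{-\beta\varphi}|S|^{2\beta-2}e^{h_0}\omega_0^n$, in the notation of
Section~\ref{setup}. We compose this map with the radial retraction of
$C^0(X)$ onto the unit ball around the given potential $\varphi_*$. The
composition has relatively compact image, so it has a fixed point for every
angle. At the original angle a fixed point solves a twisted
K\"ahler-Einstein equation which $\varphi_*$ also solves, so it equals
$\varphi_*$. By compactness, the fixed points for nearby angles lie inside
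the ball, where the retraction is the identity.

The same argument proves the second theorem of \cite{Yao}.

\begin{thm}\label{thm2}
Let $X$ be a Fano manifold and let $D_i\in|-\lambda_iK_X|$, $\lambda_i>0$,
$1\le i\le k$, be smooth divisors with simple normal crossings. Assume that
no nonzero holomorphic vector field is tangent to all the $D_i$. Then the
set of $(\beta_1,\dots,\beta_k)\in(0,1)^k$ for which $X$ carries a weak
conical K\"ahler-Einstein metric of angle $2\pi\beta_i$ along each $D_i$ is
open.
\end{thm}

Several other proofs of openness are known. Yao follows two families of
smooth continuity paths, controlled by a modified log-Mabuchi functional.
Tian and Zhu \cite{TZ} prove properness of the log $F$-functional, and Liu
and Zhang \cite{LZ} prove stability of the conical K\"ahler-Ricci flow. The
shortest route we know of is variational: existence implies coercivity
\cite{Berm,DR}, coercivity persists for nearby angles, and coercivity
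implies existence \cite{Berm,BBEGZ}. It uses the results of Ko\l odziej and
Berndtsson together with the theory of finite energy potentials. We keep
the first two ingredients, quoted below as Theorems~\ref{K} and~\ref{B}
and also used in \cite{Yao}. All three variational steps are replaced by
the short proof of Proposition~\ref{main}.

The closest earlier argument is Yao's. The twisted equation
\eqref{twisted} is the unsmoothed form of a continuity path of
\cite{CDS,Yao}, and the idea of using Berndtsson's theorem to keep
solutions from escaping a bounded set comes from \cite{Yao}. The
untruncated map is that of the Ricci iteration \cite{Ke,Ru}. Schauder's
theorem has been applied to complex Monge-Amp\`ere equations before, for
example in \cite{Ben} and, for $e^{-\gamma\varphi}$ with small $\gamma>0$,
in \cite[Section 4]{LP}. The radial retraction is taken from the textbook
proof of the Leray-Schauder theorem \cite[Theorem 11.3]{GT}. What is new
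here, as far as we know, is the observation that these devices give
openness directly on the singular equation.

\section{Setting Up the Fixed Point Problem}\label{setup}

We use one notation for both theorems; Theorem~\ref{thm1} has $k=1$ and
$\lambda_1=1$. Let $n=\dim X$ and $D=\bigcup_iD_i$. Fix a K\"ahler form
$\omega_0\in2\pi c_1(X)$, and write $\Ric\omega_0=\omega_0+\ddb h_0$ and
$\omega_\varphi=\omega_0+\ddb\varphi$. Let $S_i$ be a defining section of
$D_i$, measured in a Hermitian metric of curvature $\lambda_i\omega_0$ and
scaled so that $|S_i|\le1$. Thus
$\lambda_i\omega_0+\ddb\log|S_i|^2=2\pi[D_i]$. For
$\bb=(\beta_1,\dots,\beta_k)\in(0,1)^k$ put
\[
\mu(\bb)=1-\sum_i\lambda_i(1-\beta_i),\qquad
f_\bb=e^{h_0}\prod_i|S_i|^{2\beta_i-2}.
\]
Since the crossings are normal, $f_\bb\in L^p(X,\omega_0^n)$ whenever
$p(1-\beta_i)<1$ for all $i$.

\begin{defn}\label{def}
Let $\varphi$ be bounded on $X$, and smooth with $\omega_\varphi>0$ on
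$X\setminus D$. Then $\omega_\varphi$ is a \emph{weak conical
K\"ahler-Einstein metric with angles $2\pi\bb$} if, with $\mu=\mu(\bb)$ and
some constant $c>0$,
\begin{equation}\label{MA}
\omega_\varphi^n=c\,e^{-\mu\varphi}f_\bb\,\omega_0^n
\quad\text{on }X\setminus D.
\end{equation}
Equivalently,
$\Ric\omega_\varphi=\mu\omega_\varphi+2\pi\sum_i(1-\beta_i)[D_i]$ as
currents on $X$.
\end{defn}

When $\mu\ne0$ the constant $c$ can be absorbed into $\varphi$. We keep it
and normalize $\sup_X\varphi=0$ instead. The potentials we construct are
continuous on $X$. Monge-Amp\`ere measures of bounded
$\omega_0$-plurisubharmonic (psh) functions are taken in the sense of
Bedford and Taylor. They put no mass on $D$, and they converge weakly when
the potentials converge uniformly (see \cite{GZ}).

\begin{thm}[Ko\l odziej \cite{Ko1,Ko2,Ko3}]\label{K}
Let $p>1$ and let $g\in L^p(X)$ be nonnegative and nonzero. There is a
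unique bounded $\omega_0$-psh function $P(g)$ such that
\[
\sup_XP(g)=0,\qquad \omega_{P(g)}^n=c\,g\,\omega_0^n
\quad\text{for a constant }c>0.
\]
If $\|g\|_{L^p}\le A\|g\|_{L^1}$, then $\|P(g)\|_{C^\alpha(X)}\le C$, where
$\alpha\in(0,1)$ and $C$ depend only on $X,\omega_0,p,A$.
\end{thm}

The map $P$ is continuous from $L^p$ to $C^0(X)$. Indeed, if $g_j\to g\ne0$
in $L^p$, then $\{P(g_j)\}$ is relatively compact in $C^0(X)$, and each
limit point solves the equation which characterizes $P(g)$.

A potential as in Definition~\ref{def} extends across $D$ as a bounded
$\omega_0$-psh function, and \eqref{MA} then holds on $X$. So it is
continuous and satisfies
\begin{equation}\label{fix}
\varphi=P\bigl(e^{-\mu(\bb)\varphi}f_\bb\bigr).
\end{equation}
The converse is Lemma~\ref{reg} below.

From now on $\omega_{\varphi_*}$ is a given weak conical K\"ahler-Einstein
metric with angles $2\pi\bb$, with $\sup_X\varphi_*=0$, and $\mu=\mu(\bb)$.
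The property of $\varphi_*$ that drives the proof is
\begin{equation}\tag{U}\label{U}
\varphi\in C^0(X),\quad s\in(0,1],\quad
\varphi=P\bigl(e^{-\mu(s\varphi+(1-s)\varphi_*)}f_\bb\bigr)
\quad\Longrightarrow\quad\varphi=\varphi_* .
\end{equation}

\section{Uniqueness and Regularity of Fixed Points}

\subsection{Uniqueness}

\begin{thm}[Berndtsson {\cite[Section 7]{Bern}}]\label{B}
Let $\theta$ be a closed positive $(1,1)$-current on a Fano manifold $X$,
locally equal to $\ddb\psi$ with $e^{-\psi}$ integrable, such that
$2\pi c_1(X)-[\theta]$ is a K\"ahler class. Let $\Omega_1,\Omega_2$ be
closed positive $(1,1)$-currents with bounded local potentials which solve
$\Ric\Omega=\Omega+\theta$. Then there is a holomorphic vector field whose
flow $F_t$ preserves $\theta$ and satisfies $F_1^*\Omega_1=\Omega_2$.
\end{thm}

\begin{lem}\label{uniq}
If $\mu>0$ and no nonzero holomorphic vector field is tangent to all the
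$D_i$, then \eqref{U} holds.
\end{lem}

\begin{proof}
Let $\varphi$ and $s$ be as in \eqref{U}. Applying $-\ddb\log$ to the
volume form of $\omega_\varphi$ gives
\begin{equation}\label{twisted}
\Ric\omega_\varphi=s\mu\,\omega_\varphi+\theta,\qquad
\theta=(1-s)\mu\,\omega_{\varphi_*}+2\pi\sum_i(1-\beta_i)[D_i].
\end{equation}
The metric $\omega_{\varphi_*}$ solves the same equation. The current
$\theta$ is positive, and its local potentials differ from
$\sum_i(1-\beta_i)\log|S_i|^2$ by bounded functions. So Theorem~\ref{B}
applies to $\Omega_1=s\mu\,\omega_\varphi$ and
$\Omega_2=s\mu\,\omega_{\varphi_*}$. The flow $F_t$ preserves the set where
the potentials of $\theta$ are not locally bounded, which is $D$. Its
generator is therefore tangent to every $D_i$, hence zero. Thus
$\omega_\varphi=\omega_{\varphi_*}$, and both potentials have supremum $0$.
\end{proof}

The next fact is known \cite{Berm,SW}; we include a proof.

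\begin{lem}\label{vf}
If $n\ge2$ and $D\in|-K_X|$ is smooth, then every holomorphic vector field
$V$ tangent to $D$ is zero.
\end{lem}

\begin{proof}
By Kodaira vanishing and Hodge symmetry, $X$ has no nonzero holomorphic
$q$-forms for $q\ge1$. If $S$ defines $D$, then $S^{-1}$ is a meromorphic
$n$-form with no zeros and a simple pole along $D$. As $V$ is tangent to
$D$, the $(n-1)$-form $\eta=\iota_VS^{-1}$ has a logarithmic pole along
$D$. Its residue $\rho$ is a holomorphic $(n-2)$-form on $D$. By the
Lefschetz hyperplane theorem, $\rho$ extends holomorphically to $X$. So
$\rho=0$ if $n\ge3$. If $n=2$, then $\rho$ is a constant, and the residue
theorem for $\eta$ on a smooth very ample curve transverse to $D$ again
gives $\rho=0$. Hence $\eta$ is holomorphic, so $\eta=0$ and $V=0$.
\end{proof}

\subsection{Smoothness away from the divisor}

The following lemma is also known (see \cite{BBEGZ,GP}). We prove it by the
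Chern-Lu argument of \cite{JMR,CDS,Yao}, with a device of P\u aun
\cite{Pa} to allow either sign of $\mu$.

\begin{lem}\label{reg}
For any $\bb\in(0,1)^k$, a solution $\varphi\in C^0(X)$ of \eqref{fix} is
the potential of a weak conical K\"ahler-Einstein metric with angles
$2\pi\bb$.
\end{lem}

\begin{proof}
We must show that $\omega_\varphi$ is smooth and positive on
$X\setminus D$. By \cite{BK} and Dini's lemma, there are smooth $v_j$ with
$\omega_{v_j}>0$ which converge uniformly to $\varphi$. Put
\[
f_j=e^{h_0}\prod_i\bigl(|S_i|^2+1/j\bigr)^{\beta_i-1},\qquad
\psi_j=P(e^{-\mu v_j}f_j),\qquad \omega_j=\omega_{\psi_j}.
\]
By Yau's theorem \cite{Yau}, $\omega_j$ is a smooth K\"ahler form. Since
$f_j\to f_\bb$ in $L^p$ for some $p>1$, we have $\psi_j\to\varphi$
uniformly. From $\ddb\log(|S_i|^2+1/j)\ge-\lambda_i\omega_0$ we get
$\Ric\omega_j\ge\mu\,\omega_{v_j}\ge-|\mu|\,\omega_{v_j}$.

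Let $\tau=\tr_{\omega_j}\omega_0$ and $\Delta=\tr_{\omega_j}\ddb$. The
Chern-Lu inequality \cite{Lu,JMR} gives
\[
\Delta\log\tau\ge-|\mu|\tr_{\omega_j}\omega_{v_j}-\Lambda\tau,
\]
where $\Lambda\ge0$ depends only on the curvature of $\omega_0$. Also
$\Delta v_j=\tr_{\omega_j}\omega_{v_j}-\tau$ and $\Delta\psi_j=n-\tau$.
With $L=\Lambda+|\mu|+1$ it follows that
\[
\Delta\bigl(\log\tau+|\mu|v_j-L\psi_j\bigr)\ge\tau-nL .
\]
As $v_j$ and $\psi_j$ are uniformly bounded, the maximum principle bounds
$\tau$ independently of $j$. Together with
$\omega_j^n\le Cf_\bb\,\omega_0^n$, this gives, for a larger $C$,
\begin{equation}\label{lap}
C^{-1}\omega_0\le\omega_j\le Cf_\bb\,\omega_0 .
\end{equation}

In particular the $\psi_j$ have locally uniformly bounded Laplacians on
$X\setminus D$, so they are bounded in $C^1_{\rm loc}(X\setminus D)$.
Repeating the construction with $\psi_j$ in place of $v_j$, we may assume
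that the $v_j$ have this bound too. The densities $\omega_j^n/\omega_0^n$
are then locally uniformly Lipschitz and bounded below on $X\setminus D$.

Now use the Evans-Krylov estimate in the form of \cite[Theorem 1.1]{Wa}:
for a smooth psh function $w$ on a ball with $\det(w_{i\bar j})=g$, the
interior $C^{2,1/2}$ norm of $w$ is bounded in terms of $\sup|w|$, an upper
bound for the Laplacian of $w$, a positive lower bound for $g$, and the
Lipschitz norm of $g$. Hence $\varphi\in C^{2,1/2}_{\rm loc}(X\setminus D)$,
and $\omega_\varphi>0$ by \eqref{lap}. Elliptic regularity for \eqref{MA}
makes $\varphi$ smooth on $X\setminus D$.
\end{proof}

\section{Deforming the Angle by Truncation}

\begin{prop}\label{main}
If \eqref{U} holds, then for all $\bb'$ close enough to $\bb$ there is a
weak conical K\"ahler-Einstein metric $\omega_{\varphi_{\bb'}}$ with angles
$2\pi\bb'$. Moreover $\varphi_{\bb'}\to\varphi_*$ uniformly as
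$\bb'\to\bb$.
\end{prop}

\begin{proof}
Fix a closed cube $Q\subset(0,1)^k$ centered at $\bb$, and $p>1$ with
$p(1-\beta_i')<1$ on $Q$ for all $i$. By dominated convergence,
$\bb'\mapsto f_{\bb'}$ is continuous from $Q$ to $L^p$. For
$\varphi\in C^0(X)$ and $\bb'\in Q$ define
\[
R(\varphi)=\varphi_*+
\frac{\varphi-\varphi_*}{\max\{1,\|\varphi-\varphi_*\|_{C^0}\}},
\qquad
T_{\bb'}(\varphi)=P\bigl(e^{-\mu(\bb')R(\varphi)}f_{\bb'}\bigr).
\]
The map $(\bb',\varphi)\mapsto T_{\bb'}(\varphi)$ is continuous. Since
$\|R(\varphi)\|_{C^0}\le\|\varphi_*\|_{C^0}+1$, all the densities
$g=e^{-\mu(\bb')R(\varphi)}f_{\bb'}$ satisfy
$\|g\|_{L^p}\le A\|g\|_{L^1}$ with one constant $A$. By Theorem~\ref{K},
all the maps $T_{\bb'}$ take values in one compact convex subset
$\mathcal K=\{\|\varphi\|_{C^\alpha}\le C\}$ of $C^0(X)$. Schauder's
theorem \cite[Theorem 11.1]{GT} says that a continuous self-map of a
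nonempty compact convex subset of a Banach space has a fixed point. So for
each $\bb'\in Q$ we can choose $\varphi_{\bb'}\in\mathcal K$ with
$T_{\bb'}(\varphi_{\bb'})=\varphi_{\bb'}$.

Let $\varphi$ be a limit point of $\varphi_{\bb'}$ as $\bb'\to\bb$. Then
$\varphi=T_\bb(\varphi)$. Since $R(\varphi)=s\varphi+(1-s)\varphi_*$ for
some $s\in(0,1]$, property \eqref{U} gives $\varphi=\varphi_*$. As
$\mathcal K$ is compact, $\varphi_{\bb'}\to\varphi_*$ uniformly.

Hence $\|\varphi_{\bb'}-\varphi_*\|_{C^0}\le1$ for $\bb'$ near $\bb$. Then
$R(\varphi_{\bb'})=\varphi_{\bb'}$, so $\varphi_{\bb'}$ solves \eqref{fix}
for the angles $\bb'$, and Lemma~\ref{reg} applies.
\end{proof}

\begin{proof}[\bfseries Proof of Theorem~\ref{thm1}]
Here $\mu=\beta>0$. If $n\ge2$, Lemmas~\ref{vf} and~\ref{uniq} give
\eqref{U}, and Proposition~\ref{main} gives the theorem.

If $n=1$, we may take $X=\mathbb P^1$ and $D=\{0,\infty\}$. The field
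$z\,\partial/\partial z$ is tangent to $D$, so Lemma~\ref{uniq} does not
apply. However, $\frac2\beta\ddb\log(1+|z|^{2\beta})$ is a weak conical
K\"ahler-Einstein metric of angle $2\pi\beta$ for every $\beta\in(0,1)$.
\end{proof}

\begin{rmk}
By \cite[Theorems A and B]{GP}, the metrics obtained have conic
singularities and potentials of class $C^{2,\alpha,\beta'}$. As in
\cite{Yao}, this recovers the Openness Theorem in Donaldson's form.
\end{rmk}

\section{The Simple Normal Crossing Case}

All the angles were moved at once in Proposition~\ref{main}, and no sign
was imposed on $\mu(\bb')$. It remains only to check \eqref{U} when the
given metric has $\mu\le0$.

\begin{proof}[\bfseries Proof of Theorem~\ref{thm2}]
If $\mu>0$, then \eqref{U} is Lemma~\ref{uniq}. If $\mu=0$, the equation in
\eqref{U} reads $\varphi=P(f_\bb)=\varphi_*$.

Suppose $\mu<0$. Let $\varphi$ and $s$ be as in \eqref{U}, and put
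$t=-s\mu>0$. For a suitable constant $a$, the continuous function
$u=\varphi+a-\varphi_*$ satisfies
$\omega_\varphi^n=e^{tu}\omega_{\varphi_*}^n$. The comparison principle
\cite{Ko2,GZ} states that
$\int_{\{v<w\}}\omega_w^n\le\int_{\{v<w\}}\omega_v^n$ for bounded
$\omega_0$-psh functions $v,w$. With $v=\varphi_*$ and $w=\varphi+a$ it
gives
\[
\int_{\{u>0\}}e^{tu}\,\omega_{\varphi_*}^n
\le\int_{\{u>0\}}\omega_{\varphi_*}^n .
\]
The measure $\omega_{\varphi_*}^n$ has positive density, so $u\le0$. Since
$\omega_\varphi^n$ and $\omega_{\varphi_*}^n$ have the same total mass,
$u=0$. The normalization gives $a=0$ and $\varphi=\varphi_*$.

Thus \eqref{U} holds in every case, and Proposition~\ref{main} completes
the proof.
\end{proof}

\end{document}
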